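\documentclass[12pt]{article}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{microtype}
\usepackage{enumitem}
\usepackage{booktabs,tabularx}
\usepackage{float}
\usepackage[round,authoryear]{natbib}
\usepackage{xcolor}
\usepackage[colorlinks=true,linkcolor=blue!45!black,
  citecolor=blue!45!black,urlcolor=blue!45!black]{hyperref}
\setlist[enumerate]{leftmargin=2em,itemsep=0.3em,topsep=0.4em}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}

\newcommand{\IR}{\mathbb R}
\newcommand{\sD}{\mathcal D}
\newcommand{\sE}{\mathcal E}
\newcommand{\co}{\operatorname{co}}
\newcommand{\coapp}{\operatorname{co}^{\oplus}}
\newcommand{\clco}{\overline{\operatorname{co}}}
\newcommand{\TV}{\operatorname{TV}}

\title{A Direct Proof of Blackwell's Theorem\\ for Sets of Information Sources}
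\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A decision maker learns her problem and then consults one information source from a given set. \citet{Wang2026} shows that one compact set of sources is always at least as valuable as another exactly when every disclosed lottery over the second is a garbling of a disclosed lottery over the first. We give a short proof of this theorem in its full generality. The value of choosing a source, observing its signal, and choosing an action is a sublinear functional of the payoff, and every linear functional below it is the expected payoff of a strategy. One Hahn--Banach extension therefore produces the lottery and the garbling together. The proof does not use Blackwell's pairwise theorem, a minimax theorem, bundles of decision problems, or compactness of sets of lotteries or feasible outcomes. Adding one term to the functional gives Wang's deficiency formula.
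\end{abstract}

\section{Introduction}
\label{sec:intro}

An analyst who can commission only one study will pick it after she hears her client's question. What matters to her in advance is the list of studies from which she may pick. She prefers a list $P$ to a list $Q$, whatever the question, if the best source in $P$ is worth at least as much as the best source in $Q$ in every decision problem.

\citet[Theorem~2]{Wang2026} characterizes this preference. A \emph{tagged mixture} of $P$ selects a source by lottery and reports both the selection and the resulting signal. For compact sets of sources with general signal spaces, $P$ is preferred to $Q$ if and only if
\begin{equation*}
 \text{each tagged mixture of $Q$ is a garbling of some tagged mixture of $P$.}
 \tag{B}
\end{equation*}
The hard direction must produce two objects, a lottery and a garbling. Wang finds them in turn. A minimax argument over bundles of decision problems gives the lottery, and Blackwell's theorem then gives the garbling. Each stage has its own compactness and separation argument.

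This paper finds both objects in one step. Together they form a strategy in a decision tree: choose a source $r$, observe a posterior $\gamma$ drawn from that source's distribution $\tau_r$, and announce a signal $a$ of the experiment to be imitated. If the terminal nodes pay $f(r,\gamma,a)$, backward induction values the tree at
\[
 N(f)=\sup_{r\in P}\int\max_a f(r,\gamma,a)\,\tau_r(d\gamma).
\]
Payoffs that come from decision problems form a subspace. A tagged mixture of $Q$ defines a linear functional on that subspace, and the preference for $P$ implies that the functional lies below $N$. Extend it to all payoffs, keeping it below $N$. The extension is a probability distribution over terminal nodes. Its marginal on sources is the lottery, and its conditional distribution of announcements is the garbling.

The one thing to check is that this distribution does not tamper with the signals. Consider a side bet on the signal that is fair under every source. Neither side of the bet has any value, so $N(f)=N(-f)=0$, and a linear functional below $N$ must vanish at $f$. Since the stake may depend on the source, the signal of source $r$ must have law $\tau_r$. This is why we let payoffs depend on the source, although they never do in the problems being compared.

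Table~\ref{tab:overview} records what becomes of each step of the original proof. The theorems below are Wang's, and our contribution is the argument. Wang's separate results on monotone decision problems are not treated here.

\begin{table}[H]
\centering
\caption{Steps in the two proofs}
\label{tab:overview}
\small
\renewcommand{\arraystretch}{1.16}
\begin{tabularx}{\textwidth}{@{}Xp{0.19\textwidth}p{0.25\textwidth}@{}}
\toprule
Step & \citet{Wang2026} & This paper \\
\midrule
Compactness and convexity of the tagged hull & Lemma 2 & Not needed \\
Bundles of decision problems & Lemma 3(ii) & Not needed \\
Pairwise Blackwell theorem & Lemma 4 & A consequence \\
Compactness of feasible sets & Lemma 5 & Not needed \\
Minimax lemma and lifting principle & Lemmas 6 and 7 & Not needed \\
Pairwise randomization formula (for deficiency) & Proposition 2 & A consequence \\
Extension below $N$ and fair bets & --- & Lemmas~\ref{lem:strategy} and~\ref{lem:feasible} \\
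\bottomrule
\end{tabularx}
\end{table}

\paragraph{Relation to the Literature.}
The comparison of two experiments is due to \citet{Blackwell1951,Blackwell1953}, and its approximate version to \citet{LeCam1964}. Using the signals of the dominated experiment as actions is a classical device, which \citet{deOliveira2018} makes central to his proof. Obtaining a kernel from a linear functional dominated by a sublinear one is also classical. It is the method of \citet{CartierFellMeyer1964} and \citet{Strassen1965} for comparing two measures, and it is the closest antecedent of our argument. See \citet{Armbruster2016} for a related treatment by linear programming duality. What we add is the source as a coordinate of the payoff, with a supremum over that coordinate in the functional. The classical method then delivers the lottery with no further step.

Disclosed lotteries over experiments appear in \citet{Jakobsen2021}. As Wang observes, the finite case of (B) can be derived from \citet{ChengBorgers2026}, who obtain the necessary convexity from products of action sets. \citet{Kuramochi2020} studies the related problem of simulating a measurement from a set of measurements in general probabilistic theories, building on a pairwise Blackwell--Sherman--Stein theorem and a compact convex space of measurements.

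There are two evident ways to shorten the existing proof. One can quote a minimax theorem and Blackwell's theorem for general signals, which moves both duality arguments into citations. Or one can separate the benchmark from the set of all garblings of tagged mixtures, which first requires proving that this set is closed and convex, as in Wang's Lemmas~2 and~5. The extension argument has neither prerequisite, and it takes the same steps for a compact set of sources as for a single source.

Section~\ref{sec:setup} fixes the model. Section~\ref{sec:blackwell} proves the main theorem, and Section~\ref{sec:lecam} its quantitative version. Section~\ref{sec:conclusion} offers a closing remark. The appendix verifies the usual reduction of signals to posteriors.

\section{The Model}
\label{sec:setup}

\noindent\textbf{Sources, decision problems, and garblings.}
The setting is that of \citet{Wang2026}. There is a finite set $\Omega$ of $m$ states. We write $\Delta(S)$ for the probability measures on $S$ and $C(S)$ for the continuous real functions on it. A \emph{source} is a map $p:\Omega\to\Delta(S)$, with $S$ standard Borel. It \emph{Blackwell dominates} a source $q$, written $p\trianglerighteq q$, if $q=K\circ p$ for a Markov kernel $K$; we then call $q$ a \emph{garbling} of $p$. Two sources that dominate each other are \emph{equivalent}.

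An \emph{action space} is a nonempty compact metric space $A$. A \emph{decision problem} $D=(A,u,\pi)$ adds a utility $u\in C(A)^\Omega$ and a prior $\pi\in\Delta(\Omega)$. The class of all such problems is $\sD$.

\subsection{Feasible Action Distributions}

A \emph{plan} for $p$ is a kernel $\alpha:S\to\Delta(A)$. It induces an action distribution in each state, $\alpha\circ p\in\Delta(A)^\Omega$. For a collection $P$ of sources, let
\[
 \Lambda_P(A)=\{\alpha\circ p\mid p\in P,\ \alpha\text{ a plan for }p\}.
\]
Convex hulls are denoted by $\co$, and their closures in the product weak topology by $\clco$. For $v\in C(A)^\Omega$ and $\lambda\in\Delta(A)^\Omega$, put
\[
 \langle v,\lambda\rangle=\sum_{\omega}\int_A v(\omega,a)\lambda(da\mid\omega),
 \qquad
 V_P(v)=\sup_{\lambda\in\Lambda_P(A)}\langle v,\lambda\rangle .
\]
The \emph{value} of $P$ in $D=(A,u,\pi)$ is the supremum of expected utility over sources and plans. Thus $U(P,D)=V_P(\pi u)$, where $(\pi u)(\omega,a)=\pi(\omega)u(\omega,a)$. Every $v$ has the form $\pi u$, with $\pi$ uniform and $u=mv$. Comparing $P$ and $Q$ in all problems on $A$ therefore means comparing $V_P$ and $V_Q$ on $C(A)^\Omega$.

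\subsection{Canonical Sources and Tagged Mixtures}

Let $X=\Delta(\Omega)$, and let $\sE$ be the set of $\tau\in\Delta(X)$ whose mean is the uniform prior. Give $\sE$ the weak topology, which is metrizable. Each $\tau\in\sE$ defines a \emph{canonical source}, whose signal $\gamma\in X$ has law $m\gamma(\omega)\tau(d\gamma)$ in state $\omega$.

\begin{lemma}[Canonical representation]
\label{lem:canonical}
Let $\tau_p\in\sE$ be the distribution of the posterior generated by a source $p$ under the uniform prior. The canonical source defined by $\tau_p$ is equivalent to $p$.
\end{lemma}

This standard fact is proved in Appendix~\ref{app:canonical}. Kernels compose, so equivalent sources have the same feasible action distributions, values, and dominance relations. We may thus take each available source $r$ to be canonical and identify it with $\tau_r$. A \emph{source set} is a nonempty compact set $P\subseteq\sE$.

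A lottery $\xi\in\Delta(P)$ defines the \emph{tagged mixture} $p_\xi$, a source with signals in $P\times X$:
\[
 p_\xi(dr,d\gamma\mid\omega)=m\gamma(\omega)\,\tau_r(d\gamma)\,\xi(dr).
\]
The \emph{tagged hull} $\coapp(P)$ consists of these mixtures. A plan $\alpha$ for $p_\xi$ contains a plan $\alpha_r=\alpha(\cdot\mid r,\cdot)$ for each source $r$, and by definition
\begin{equation}
 \alpha\circ p_\xi=\int_P(\alpha_r\circ r)\,\xi(dr),
 \qquad \alpha_r\circ r\in\Lambda_P(A).
 \label{eq:average}
\end{equation}

\subsection{Standard Tools}

We use three textbook theorems; see \citet[Chapter~3]{Rudin1991} for the first and \citet[Sections~7.4 and~10.2]{Dudley2002} for the others.
\begin{enumerate}[label=(\arabic*)]
\item \emph{Hahn--Banach.} Let $N$ be a real functional on a real vector space that is sublinear, that is, subadditive and positively homogeneous. A linear functional that is defined on a subspace and is at most $N$ there has a linear extension $L\leq N$ to the whole space. In its geometric form, the theorem says that the closed convex hull of a set in a locally convex space is the intersection of the closed half-spaces containing the set.
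\item \emph{Riesz representation.} If $Z$ is compact metric, a positive linear functional $L$ on $C(Z)$ with $L(1)=1$ is integration against a unique Borel probability measure.
\item \emph{Disintegration.} A probability measure on a product $S\times T$ of standard Borel spaces, with first marginal $\mu$, has the form $\mu(ds)K(dt\mid s)$ for a kernel $K$.
\end{enumerate}

\section{Blackwell Comparisons}
\label{sec:blackwell}

\subsection{Strategies as Linear Functionals}

Fix a source set $P$ and an action space $A$. Let $Z=P\times X\times A$, a compact metric space, and define
\[
 N(f)=\sup_{r\in P}\int_X\max_{a\in A}f(r,\gamma,a)\,\tau_r(d\gamma),
 \qquad f\in C(Z).
\]
This functional is finite. It is sublinear because suprema and averages of sublinear functionals are sublinear.

\begin{lemma}[Functionals below $N$ are strategies]
\label{lem:strategy}
If $L$ is linear on $C(Z)$ and $L\leq N$, there are a lottery $\xi\in\Delta(P)$ and a kernel $\alpha:P\times X\to\Delta(A)$ such that, for all $f\in C(Z)$,
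\begin{equation}
 L(f)=\int_P\int_X\int_A f(r,\gamma,a)\,
      \alpha(da\mid r,\gamma)\,\tau_r(d\gamma)\,\xi(dr).
 \label{eq:strategy}
\end{equation}
\end{lemma}

\begin{proof}
If $f\leq0$, then $L(f)\leq N(f)\leq0$, so $L$ is positive. Also $L(\pm1)\leq N(\pm1)=\pm1$, so $L(1)=1$. Hence $L$ is integration against some $\zeta\in\Delta(Z)$. Let $\xi$ be the marginal of $\zeta$ on $P$.

For $g\in C(P)$ and $h\in C(X)$, consider the fair bet
\[
 f(r,\gamma,a)=g(r)\Bigl(h(\gamma)-\int_X h\,d\tau_r\Bigr).
\]
It is continuous by the definition of the weak topology. Since $N(f)=N(-f)=0$, we have $L(f)=0$. In other words, $g(r)h(\gamma)$ has the same integral under $\zeta$ as under $\tau_r(d\gamma)\xi(dr)$. Such products determine a measure on $P\times X$, so $\tau_r(d\gamma)\xi(dr)$ is the marginal of $\zeta$ on $P\times X$. Disintegrating $\zeta$ over this marginal gives $\alpha$.
\end{proof}

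A utility $v\in C(A)^\Omega$ enters $C(Z)$ as the payoff
\[
 f_v(r,\gamma,a)=m\sum_\omega\gamma(\omega)v(\omega,a).
\]
By the definition of $p_\xi$, the right side of \eqref{eq:strategy} at $f=f_v$ equals $\langle v,\alpha\circ p_\xi\rangle$. Likewise, a plan $\alpha$ for a single source $r$ earns $\int_X\int_A f_v\,\alpha(da\mid\gamma)\tau_r(d\gamma)$. Bounding the inner average by the maximum gives
\begin{equation}
 V_P(v)\leq N(f_v).
 \label{eq:bound}
\end{equation}

\begin{lemma}[Feasibility criterion]
\label{lem:feasible}
An element $\lambda\in\Delta(A)^\Omega$ equals $\alpha\circ p_\xi$ for some lottery $\xi\in\Delta(P)$ and plan $\alpha$ if and only if
\begin{equation}
 \langle v,\lambda\rangle\leq V_P(v)\quad\text{for all }v\in C(A)^\Omega.
 \label{eq:test}
\end{equation}
\end{lemma}

\begin{proof}
Necessity follows from \eqref{eq:average}. Conversely, assume \eqref{eq:test}. The linear map $v\mapsto f_v$ is injective, as one sees by evaluating at the vertices of $X$. So $f_v\mapsto\langle v,\lambda\rangle$ is a well-defined linear functional on a subspace of $C(Z)$. It is at most $N$ by \eqref{eq:bound} and \eqref{eq:test}. Extend it to a linear $L\leq N$ on $C(Z)$, and take $\xi$ and $\alpha$ from Lemma~\ref{lem:strategy}. Then
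\[
 \langle v,\lambda\rangle=L(f_v)=\langle v,\alpha\circ p_\xi\rangle
 \quad\text{for all }v\in C(A)^\Omega,
\]
and therefore $\lambda=\alpha\circ p_\xi$.
\end{proof}

\subsection{Comparing Compact Source Sets}

\begin{theorem}[{\citealp[Theorem~2]{Wang2026}}]
\label{thm:sets}
For source sets $P$ and $Q$, these conditions are equivalent:
\begin{enumerate}[label=(\roman*)]
\item $U(P,D)\geq U(Q,D)$ for all $D\in\sD$.
\item $\clco(\Lambda_P(A))\supseteq\clco(\Lambda_Q(A))$ for all action spaces $A$.
\item Each $q_\eta\in\coapp(Q)$ satisfies $p_\xi\trianglerighteq q_\eta$ for some $p_\xi\in\coapp(P)$.
\end{enumerate}
Restricting (i) or (ii) to finite action spaces gives an equivalent condition. When $A$ is finite, the convex hulls in (ii) are already closed.
\end{theorem}

\begin{proof}
(i)$\Rightarrow$(iii). Let $A=Q\times X$, the signal space of $q_\eta$. The plan that repeats the signal induces $\lambda=q_\eta$. By \eqref{eq:average} for $Q$ and by (i),
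\[
 \langle v,q_\eta\rangle\leq V_Q(v)\leq V_P(v)\quad\text{for all }v\in C(A)^\Omega .
\]
Lemma~\ref{lem:feasible} gives $q_\eta=\alpha\circ p_\xi$, that is, $p_\xi\trianglerighteq q_\eta$.

(iii)$\Rightarrow$(i). Let $\eta$ be the point mass at $q\in Q$. Dropping the constant tag, we have $q=K\circ p_\xi$ for some $K$ and $\xi$. For any plan $\alpha$, the distribution $\alpha\circ q=(\alpha\circ K)\circ p_\xi$ then satisfies \eqref{eq:test}. Hence $V_Q\leq V_P$.

(i)$\Leftrightarrow$(ii). The weakly continuous linear functionals on $\Omega$-tuples of signed measures on $A$ are the maps $\langle v,\cdot\rangle$. Thus \eqref{eq:test} is the description of $\clco(\Lambda_P(A))$ by half-spaces. It follows, for each $A$ separately, that this hull contains $\Lambda_Q(A)$, and hence $\clco(\Lambda_Q(A))$, exactly when $V_Q\leq V_P$ on $C(A)^\Omega$.

\emph{Finite action spaces.} Given $D=(A,u,\pi)$ and $t>0$, partition $A$ into finitely many nonempty Borel cells on which every $u(\omega,\cdot)$ varies by at most $t$. Let $D_t$ retain one action from each cell. Rounding the action of any plan to its cell's representative costs at most $t$, so
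\begin{equation}
 0\leq U(R,D)-U(R,D_t)\leq t\quad\text{for }R=P,Q.
 \label{eq:round}
\end{equation}
Finite action spaces therefore suffice in (i). By the preceding paragraph, they suffice in (ii).

\emph{Closures.} Let $A$ be finite, $G=\co(\Lambda_P(A))$, and $\lambda\in\overline G$. Then $\lambda$ satisfies \eqref{eq:test}. By Lemma~\ref{lem:feasible} and \eqref{eq:average}, it is the mean of a bounded random vector $Y$ with values in the convex set $G\subseteq\IR^{\Omega\times A}$. Such a mean lies in $G$ \citep[Section~2.7]{Ferguson1967}. Indeed, let $H$ be an affine subspace of least dimension containing $Y$ almost surely, so that $\lambda\in H$. If $\lambda\notin G$, some nonconstant affine function $\ell$ on $H$ vanishes at $\lambda$ and is nonnegative on $G\cap H$. Then $\ell(Y)=0$ almost surely, contrary to the choice of $H$.
\end{proof}

\subsection{Two Sources and One Benchmark}

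With $P$ and $Q$ singletons, Theorem~\ref{thm:sets} gives Blackwell's theorem for standard Borel signals. The next case is Wang's characterization of complementary sources. Write $tp_1\oplus(1-t)p_2$ for the source that runs $p_1$ with probability $t$, runs $p_2$ otherwise, and discloses which one it ran.

\begin{corollary}[{\citealp[Theorem~1]{Wang2026}}]
\label{cor:pair}
Sources $p_1,p_2,q$ satisfy $\max_i U(p_i,D)\geq U(q,D)$ in all decision problems, or equivalently in all finite-action problems, if and only if $tp_1\oplus(1-t)p_2\trianglerighteq q$ for some $t\in[0,1]$.
\end{corollary}

\begin{proof}
Use Theorem~\ref{thm:sets} with $P=\{\tau_{p_1},\tau_{p_2}\}$ and $Q=\{\tau_q\}$. Applying the kernels of Lemma~\ref{lem:canonical} tag by tag returns us to the original signal spaces.
\end{proof}

\section{Le Cam Comparisons}
\label{sec:lecam}

The same extension measures how far $P$ falls short of $Q$. Let $\sD_1$ be the class of problems with utility in $[0,1]$. Define total variation and deficiency by
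\[
 \TV(\mu,\nu)=\sup_B|\mu(B)-\nu(B)|,\qquad
 \delta(p,q)=\inf_K\max_\omega
 \TV\bigl((K\circ p)(\cdot\mid\omega),q(\cdot\mid\omega)\bigr).
\]
Recall that $\TV(\mu,\nu)$ is the supremum of $\int h\,d(\mu-\nu)$ over measurable $h$ with $0\leq h\leq1$. In particular, kernels do not increase it. On a compact metric space, continuous $h$ suffice by regularity of Borel measures.

\begin{theorem}[{\citealp[Theorem~4]{Wang2026}}]
\label{thm:epsilon}
For source sets $P,Q$ and $\varepsilon\geq0$, these conditions are equivalent:
\begin{enumerate}[label=(\roman*)]
\item $U(P,D)\geq U(Q,D)-\varepsilon$ for all $D\in\sD_1$.
\item For each $\eta\in\Delta(Q)$, some $\xi\in\Delta(P)$ and some kernel $K$ satisfy
\[
 \TV\bigl((K\circ p_\xi)(\cdot\mid\omega),q_\eta(\cdot\mid\omega)\bigr)\leq\varepsilon
 \quad\text{for all }\omega .
\]
\end{enumerate}
Consequently,
\begin{equation}
 \sup_{\eta\in\Delta(Q)}\min_{\xi\in\Delta(P)}\delta(p_\xi,q_\eta)
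 =\sup_{D\in\sD_1}\bigl[U(Q,D)-U(P,D)\bigr].
 \label{eq:formula}
\end{equation}
Both (i) and \eqref{eq:formula} may be restricted to finite-action problems.
\end{theorem}

\begin{proof}
Assume (i), fix $\eta$, and let $A=Q\times X$. Define the sublinear functional
\[
 \rho(v)=\sum_\omega\Bigl[\max_a v(\omega,a)-\min_a v(\omega,a)\Bigr].
\]
We first show that $V_Q(v)\leq V_P(v)+\varepsilon\rho(v)$. This inequality is unaffected by adding a constant in each state or by positive scaling, and it is trivial when $\rho(v)=0$. So suppose that $\min_a v(\omega,a)=0$ in each state and $\rho(v)=1$. Then $v=\pi u$ with $\pi(\omega)=\max_a v(\omega,a)$ and $0\leq u\leq1$, and (i) applies.

By \eqref{eq:average} and \eqref{eq:bound}, the linear functional $(f_v,v)\mapsto\langle v,q_\eta\rangle$, defined on a subspace of $C(Z)\times C(A)^\Omega$, is therefore dominated by the sublinear functional $(f,w)\mapsto N(f)+\varepsilon\rho(w)$. A Hahn--Banach extension has the form $L(f)+M(w)$. Setting $w=0$ and then $f=0$ shows that $L\leq N$ and $M\leq\varepsilon\rho$. Lemma~\ref{lem:strategy} represents $L$ by a lottery $\xi$ and a kernel $K$, so
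\[
 \langle v,q_\eta\rangle-\langle v,K\circ p_\xi\rangle=M(v)\leq\varepsilon\rho(v).
\]
Taking $v$ to be $[0,1]$-valued in one state and zero in the others gives (ii).

Conversely, apply (ii) to the point mass at $q\in Q$ and drop the tag. In a problem $D\in\sD_1$, the payoff of a plan $\alpha$ for $q$, given the state and the signal, lies in $[0,1]$. The plan $\alpha\circ K$ for $p_\xi$ thus earns at most $\varepsilon$ less than $\alpha$ does. It earns at most $U(P,D)$ by \eqref{eq:average}, which proves (i).

The right side of \eqref{eq:formula} is nonnegative, since zero utility is allowed. It is the least $\varepsilon$ satisfying (i), and hence the least satisfying (ii). This gives \eqref{eq:formula} with an infimum over $\xi$. Applying the same conclusion to the singleton source set $\{\tau_{q_\eta}\}$ shows that the infimum is attained; passing between equivalent sources does not change deficiency, because kernels do not increase total variation. The last assertion follows from \eqref{eq:round}.
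\end{proof}

\section{Conclusion}
\label{sec:conclusion}

A lottery over sources and a garbling of their signals are the two parts of one strategy, and a single extension of a linear functional finds both. The passage from one source to a compact set of sources adds only a supremum to the dominating functional. The passage from exact to approximate comparison adds only a penalty term.

\appendix
\section{Canonical Representation}
\label{app:canonical}

\begin{proof}[Proof of Lemma~\ref{lem:canonical}]
Let $\mu=\frac1m\sum_\omega p(\cdot\mid\omega)$. The Radon--Nikodym theorem gives a measurable posterior map $b:S\to X$ with $p(ds\mid\omega)=m\,b(s)(\omega)\,\mu(ds)$. Its law under $\mu$ is $\tau_p$, whose mean is uniform. Let $J(\cdot\mid s)$ be the point mass at $b(s)$. Disintegrating the joint law of $(s,b(s))$ over its second coordinate gives a kernel $K$ with
\[
 \mu(ds)\,J(d\gamma\mid s)=\tau_p(d\gamma)\,K(ds\mid\gamma).
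\]
Multiply both sides by $m\gamma(\omega)$ and write $\widehat p$ for the canonical source of $\tau_p$. Since $\gamma=b(s)$ almost surely,
\[
 p(ds\mid\omega)\,J(d\gamma\mid s)=\widehat p(d\gamma\mid\omega)\,K(ds\mid\gamma).
\]
The two marginals of this identity are $J\circ p=\widehat p$ and $p=K\circ\widehat p$.
\end{proof}

\end{document}
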